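\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\ha{\frac12}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\Ah{\widehat A}
\newcommand\teta{\widetilde\eta}
\newcommand\etaa{\eta^{\rm a}}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}

\title{The index of Dirac operators on manifolds with fibered boundaries
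when the boundary kernel jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_\Phi$ be a twisted Dirac operator for a $\Phi$-metric on a manifold $X$
whose boundary fibres over $Y$. The known index formul\ae\ for $D_\Phi$ require
the Dirac operators on the fibres to be invertible, or at least to have kernels
of constant dimension. We let the kernel jump along submanifolds of $Y$, prove
that the $L^2$ and weighted null spaces of $D_\Phi$ are finite dimensional, and
compute the index. This covers generic twisting connections when $\dim X=4$,
and all real analytic boundary data when $\dim Y=1$. For circle fibres and
simple crossings we express the index defect through the Bismut-Cheeger eta
form and an eta invariant of the hypersurface on which the kernel jumps. Some
hypothesis is necessary: we construct a smooth example on $\RR^2\times T^2$
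whose $L^2$ index is $-\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a compact spin manifold $X$ of even dimension whose boundary $M$
carries a fibration $Z^\ell\to M\xrightarrow{\phi}Y^k$ with spin base. Choose a
horizontal distribution on $M$ and a boundary defining function $x$, positive
in the interior. Near $M$, an exact $\Phi$-metric is given by
\[
g_\Phi=\frac{dx^2}{x^4}+\frac{\phi^*h_x}{x^2}+\kappa_x .
\]
Here $h_x$ is a metric on $Y$ and $\kappa_x$ is a metric on the fibres,
extended by zero on horizontal vectors. Both are smooth in $x\geq0$, and we
write $h=h_0$. Let $E$ be a Hermitian bundle with a unitary connection, smooth
up to $M$, and let $D_\Phi$ be the twisted Dirac operator. At $x=0$ it
determines the \emph{boundary family} $V=(V_y)_{y\in Y}$ of vertical Dirac
operators, acting on $\cE_y=C^\infty(Z_y,S^\pa\otimes E)$, where $S^\pa$ is the
spin bundle of $M$. Clifford multiplication by $T_yY$ acts on $\cE_y$ and
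anticommutes with $V_y$.

When every $V_y$ is invertible, Leichtnam, Mazzeo and Piazza \cite{LMP} proved
that
\begin{equation}\label{eq:LMP}
\Ind(D_\Phi^+)=\int_X\Ah(X,g_\Phi)\wedge\Ch E-\ha\int_Y\Ah(Y,h)\wedge\teta .
\end{equation}
As in their paper, the eta form $\teta$ of \cite{BC} is normalized so that the
last integral is the adiabatic limit of the eta invariant of $M$. Our purpose
is to find out what remains of \eqref{eq:LMP} when the dimension of $\ker V_y$
varies with $y$. Such variation cannot be perturbed away. For circle fibres,
the spectral flow along a loop in $Y$ is, up to sign, the integral of $c_1(E)$
over the torus above that loop. If this is nonzero, the kernel jumps for every
connection.

We call the boundary family \emph{clean} if it satisfies the following
condition.

\begin{assumption}\label{assumption}
There are finitely many closed connected submanifolds $\Sigma_i\subset Y$,
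codimension zero being allowed, and smooth finite rank subbundles
$K_i\subset\cE$, defined near $\Sigma_i$ and preserved by $V$ and by Clifford
multiplication by $TY$, with these properties.
\begin{enumerate}[(a)]
\item The $K_i$ are mutually orthogonal, and
$\ker V_y=\bigoplus_{\{i:\,y\in\Sigma_i\}}K_{i,y}$ for every $y\in Y$.
\item If $\Sigma_i$ has positive codimension, then $V|_{K_i}$ vanishes to some
order $m_i$ along $\Sigma_i$, where $m_i=1$ unless $\Sigma_i$ is a
hypersurface. Its leading Taylor term $\Psi(\nu)$, for $\nu$ normal to
$\Sigma_i$, satisfies $\Psi(\nu)^2=q(\nu)^{m_i}\,{\rm Id}$ with $q$ a positive
definite quadratic form.
\item Any two of the $\Sigma_i$ either coincide or meet in a set which has
measure zero in one of them.
\end{enumerate}
\end{assumption}

We refer to the pairs $(\Sigma_i,K_i)$ as \emph{blocks}. An invertible family
has no blocks. A family with kernel of constant rank has blocks of codimension
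zero only. For circle fibres, we say that the family has \emph{simple
crossings} if the twisted Dirac operator of each circle has kernel of dimension
at most one, and the eigenvalue which vanishes does so with nonzero
differential. Such a family is clean. Its kernel is a line bundle $L$ over a
hypersurface $\Sigma\subset Y$, and we give $L$ the connection obtained by
projecting the usual unitary connection on the bundle of fibrewise sections.

\begin{proposition}\label{prop:examples}
Suppose that the fibres are connected.
\begin{enumerate}[(i)]
\item If $\dim Y=1$ and the fibration, $\kappa_0$, $E|_M$ and its connection
are real analytic, then the family is clean.
\item If the fibres are circles, and either $\dim Y=2$ or $E$ has rank one,
then an open dense set of connections on $E$ gives simple crossings.
\item If $\dim X=4$, then the family is clean for an open dense set of
connections on $E$.
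\end{enumerate}
\end{proposition}

To state the index theorem, put
\[
\cH_\delta^\pm=\{u\in x^{\delta-1/2}L^2(X,g_\Phi):D_\Phi^\pm u=0\},\qquad
\Ind_\delta=\dim\cH^+_\delta-\dim\cH^-_{-\delta}.
\]
The $L^2$ index is thus
$\Ind(D_\Phi^+)=\dim\cH^+_{1/2}-\dim\cH^-_{1/2}$. Let $A(x)$ be the Dirac
operator of $M$ for the metric $g_x=\phi^*h_x+x^2\kappa_x$, twisted by the
restriction of $E$ to the level set of $x$. For any Dirac operator $A$ with
$-\delta\notin\spec A$, set
\[
\eta_\delta(A)=\eta(A)+\sum_{\lambda\in\spec A}
\bigl(\sgn(\lambda+\delta)-\sgn\lambda\bigr).
\]
The sum is finite; eigenvalues are always counted with multiplicity. In
\S\ref{sec:loc} we construct from the boundary data a self-adjoint operator $B$
on the disjoint union of the $\Sigma_i$. It is a Dirac operator plus terms of
order zero, and the eigenvalues of $A(x)$ which stay bounded as $x\to0$
converge to those of $B$.

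\begin{theorem}\label{thm:main}
Let the boundary family be clean. Then every $\cH^\pm_\delta$ is finite
dimensional. If $-\delta\notin\spec B$, the limit
$\etaa_\delta=\lim_{x\to0}\eta_\delta(A(x))$ exists, and
\begin{equation}\label{eq:main}
\Ind_\delta=\int_X\Ah(X,g_\Phi)\wedge\Ch E-\ha\,\etaa_\delta .
\end{equation}
If in addition $|\delta|\leq\ha$, then
\begin{equation}\label{eq:L2}
\Ind(D_\Phi^+)=\int_X\Ah(X,g_\Phi)\wedge\Ch E-\ha\,\etaa_\delta
-e^+_\delta+e^-_{-\delta},
\end{equation}
where $e^\pm_\delta=\dim(\cH^\pm_\delta/\cH^\pm_{1/2})$. The sum
$e^+_\delta+e^-_{-\delta}$ is at most the number of eigenvalues of $B$ in
$[-\ha,\ha]$.
\end{theorem}

The terms $e^\pm$ play the role of the extended solutions in \cite{APS}. They
vanish if $B$ has no spectrum in $[-\ha,\ha]$, and in particular for invertible
families, where \eqref{eq:L2} becomes \eqref{eq:LMP}. For circle fibres, which
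include the ALF and ALC geometries, we can evaluate $\etaa_\delta$ in every
dimension.

\begin{theorem}\label{thm:circle}
Suppose that the fibres are circles and that the family has simple crossings.
Then $B$ is the Dirac operator of the suitably oriented hypersurface $\Sigma$,
twisted by $L$, and for $-\delta\notin\spec B$,
\begin{equation}\label{eq:circle}
\etaa_\delta=\int_Y\Ah(Y,h)\wedge\teta+\eta_\delta(B)
+2\int_\Sigma\tau\wedge\Ch L .
\end{equation}
Here $\tau$ is the Chern-Simons form for the Levi-Civita connections of $Y$ and
$\Sigma$, with $d\tau=\Ah(Y,h)|_\Sigma-\Ah(\Sigma)$. It vanishes if $\dim Y=2$
or if $\Sigma$ is totally geodesic.
\end{theorem}

In \eqref{eq:circle} the form $\teta$ is discontinuous across $\Sigma$, but it
is integrable by a theorem of Wittmann \cite{Wittmann}.

One would most like to have \eqref{eq:L2} with no hypothesis on the boundary
family. This is impossible. In particular, analyticity in Proposition
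\ref{prop:examples}(i) cannot be weakened to smoothness.

\begin{theorem}\label{thm:counter}
Give $\RR^2\times T^2$ its flat metric, an exact $\Phi$-metric with $Y=S^1$.
There is a unitary connection on the trivial line bundle, smooth up to the
boundary, for which $D_\Phi^+$ has no $L^2$ null space while that of $D_\Phi^-$
is infinite dimensional. The boundary family is invertible outside a convergent
sequence in $Y$ and its limit, and is clean near every point except that limit.
\end{theorem}

Let us compare this with earlier work. In the invertible case, Lauter and
Moroianu \cite{LM} treated $Y=S^1$, and Moroianu \cite{Moroianu} used a
conformal change to reduce the general problem to $d$-metrics. For $d$-metrics,
Vaillant's index theorem \cite{Vaillant} allows a kernel of constant rank. The
same conformal change, which we also use, carries it over to weighted spaces
for $\Phi$-metrics. The corresponding Fredholm theory is proved by Kottke and
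Rochon \cite{KR}, and the adiabatic limit of the eta invariant is computed by
Dai \cite{Dai}. We therefore make no claim of novelty when the rank is
constant. Related results in that setting include \cite{Kottke} for Callias
operators and \cite{CLS} for instantons on multi-Taub-NUT spaces. Another
approach is to perturb the family to an invertible one \cite{MR,Yamashita}.
This changes the operator and requires the family index to vanish. We know of
no previous index formula, or general finiteness theorem, for $D_\Phi$ itself
when the kernel jumps.

The closest work on jumping kernels is that of Wittmann. We use her
transgression formula \cite{Wittmann}. Her thesis \cite{Wthesis} also takes up
adiabatic limits, and we claim no priority for the behaviour of the small
eigenvalues at a simple crossing. Our localization argument descends from
Witten \cite{Witten} and Bismut-Lebeau \cite{BL}; see \cite{Maridakis} for
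Dirac operators with finite rank potentials. Formula \eqref{eq:circle} has
finite rank relatives in the embedding formula of Bismut-Zhang \cite{BZ} and
the domain wall formula of \cite{FFMOYY}.

Two questions are left open. When the kernel jumps and $\dim Z>1$, we prove
that $\etaa_\delta$ exists but do not express it through $\teta$. Also, in
higher dimensions the degeneracy locus of a generic or analytic family may be
singular, and such families are not covered.

The overall plan follows \cite{LMP}: reduce to a $b$-metric and pass to the
limit in the APS formula. The parametrices used there need invertibility. In
\S\ref{sec:loc} we replace them by a localization estimate which holds
uniformly on noncompact bases. It gives the reduction in \S\ref{sec:red}. In
\S\ref{sec:adiabatic} we take the limit, and apply the estimate again, on a
bordism, to prove Theorem \ref{thm:circle}. Proposition \ref{prop:examples} and
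Theorem \ref{thm:counter} are proved in \S\ref{sec:ex}.

\section{Localization to the degeneracy locus}\label{sec:loc}

\subsection{The operators}

Put $s=\log x$ and $g_d=x^2g_\Phi$, so that $g_d=ds^2+g_x$ near $M$. We
identify the bundles on the level sets of $x$ by parallel transport. This
respects the splitting of $TM$ and is smooth up to $x=0$. After multiplying by
the square root of the volume density, all the $A(x)$ act on one $L^2$ space.
By \cite[\S4]{BC} or \cite[Chapter 10]{BGV},
\[
A(x)=H(x)+x^{-1}V(x)+xC(x),
\]
with all three operators smooth in $x\geq0$. Here $V(x)$ is the vertical Dirac
operator and $C(x)$ is an endomorphism. The horizontal operator
$H(x)=\sum c(f_\alpha)\nabla_{f_\alpha}$ is formed with a unitary Clifford
connection $\nabla$ on $\cE$. Writing $H=H(0)$ and $V'=\pa_xV(0)$, we obtain
\begin{equation}\label{eq:A}
A(x)=H+x^{-1}V+V'+xR_x,
\end{equation}
where $R_x$ has order one and uniformly bounded coefficients.

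We shall need operators of this shape over other bases too. Let $W$ be a
Riemannian manifold which is compact or has cylindrical ends, and let
$\cM\to W$ be a fibration with closed fibres. Let $H$ and $V$ be horizontal and
vertical Dirac operators as above. Thus $V$ anticommutes with Clifford
multiplication by $TW$, and both $[\nabla,V]$ and the curvature of $\nabla$ are
vertical operators of order at most one. Let $V'$ be a symmetric vertical
operator of order at most one. Assume that $V$ is clean and that all these
data, including the blocks, are translation invariant on the ends.

Now let $x:W\to(0,\bar x]$ be a smooth \emph{function} with $|d\log x|\leq1$
which is constant on the normal discs of each $\Sigma_i$. Consider
\begin{equation}\label{eq:D}
\cD=H+x^{-1}V+V'+xR,
\end{equation}
where $R$ has order one and bounded coefficients. We assume that $\cD$ is
essentially self-adjoint on $C_c^\infty$. In each application it is the Dirac
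operator of a complete metric plus a bounded symmetric endomorphism, so this
holds. Put $\|u\|_\cD=\|\cD u\|+\|u\|$. Below, $o(1)$ refers to $\bar x\to0$.
It is uniform in the function $x$, and in $V'$ and $R$ subject to fixed bounds.

\begin{proposition}\label{prop:loc}
There are Clifford modules $F_i\to\Sigma_i$, a self-adjoint operator $\cB$ on
$\bigoplus L^2(\Sigma_i,F_i)$, and isometries $J$ from this space into
$L^2(\cM)$, such that
\[
\|\varphi(\cD)-J\varphi(\cB)J^*\|=o(1)\qquad\text{for every }\varphi\in C_0(\RR).
\]
The operator $\cB$ is the sum of Dirac operators on the $F_i$ and a bounded
term of order zero. It does not depend on $x$ or $R$.
\end{proposition}

Two consequences follow by choosing $\varphi$ equal to $1$ on a compact
interval $I$. If $I$ misses $\spec\cB$, then it misses $\spec\cD$ for small
$\bar x$. If only the endpoints of $I$ miss $\spec\cB$, then
$1_I(\cD)-J1_I(\cB)J^*$ tends to zero in norm.

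For $W=Y$, $x$ constant and $\cD=A(x)$, we write $B$ for $\cB$. This is the
operator of the introduction.

\subsection{The normal model}

Fix a block $(\Sigma,K)$ of positive codimension and order $m$, with normal
bundle $N$. Use Fermi coordinates $(\sigma,\nu)$ on a tube around $\Sigma$, and
trivialize $TW$ and $K$ by parallel transport along normal geodesics. By
Assumption \ref{assumption}(b), in a suitable orthonormal basis $e_j$ of
$N_\sigma$,
\[
\Psi(\nu)=\sum a_j\nu_j^m\gamma_j,\qquad a_j>0 .
\]
The $\gamma_j$ are self-adjoint involutions which anticommute with one another
and with Clifford multiplication. Write $c_j=c(e_j)$, and on
$L^2(N_\sigma,K_\sigma)$ consider $\cN=\sum c_j\pa_j+x^{-1}\Psi(\nu)$. Then
\begin{equation}\label{eq:osc}
\cN^2=\sum_j\bigl(-\pa_j^2+x^{-2}a_j^2\nu_j^{2m}
+x^{-1}ma_j\nu_j^{m-1}c_j\gamma_j\bigr).
\end{equation}
The $c_j\gamma_j$ are commuting self-adjoint involutions. On their joint
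eigenspaces the $j$th summand is $T_j^*T_j$ or $T_jT_j^*$, where
$T_j=\pa_j+x^{-1}a_j\nu_j^m$. Hence $\cN$ has discrete spectrum.

If $m$ is even, $\ker\cN=0$ and we put $F=0$. If $m$ is odd, then
$\ker\cN=G\cdot F_\sigma$, where
\[
G=\text{const}\cdot\exp\Bigl(-\frac{\sum a_j\nu_j^{m+1}}{(m+1)x}\Bigr),\qquad
F_\sigma=\bigcap_j\ker(c_j\gamma_j+1).
\]
We normalize $G>0$ in $L^2(N_\sigma)$. The space $F_\sigma$ is the lowest
eigenspace of $\sum c_j\Psi(e_j)$ and has constant dimension. So $F$ is a
smooth bundle, preserved by Clifford multiplication by $T\Sigma$. The function
$G$ is also smooth in $\sigma$.

Put $\rho=x^{1/(m+1)}$. The substitution $\nu=\rho z$ turns $\cN$ into
$\rho^{-1}$ times an operator independent of $x$. Therefore
\begin{equation}\label{eq:gap}
\|\cN w\|\geq c\rho^{-1}\|w\|\qquad\text{for }w\perp\ker\cN,
\end{equation}
uniformly in $\sigma$.

Let $\jmath\,d\nu\,d\sigma$ be the volume element of $W$. For the $i$th block
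define $J_i\psi=\jmath^{-1/2}G\psi$, after cutting off $G$ to a fixed tube and
renormalizing it on each $N_\sigma$. The cutoff causes errors $O(x^\infty)$,
which we ignore. For a block of codimension zero, let $F_i=K_i$ and let $J_i$
be the inclusion. Since the $K_i$ are orthogonal, $J=\sum J_i$ is an isometry.

\subsection{The estimates}

\begin{lemma}\label{lem:basic}
For small $\bar x$ we have $\|Vu\|\leq C\bar x^{1/2}\|u\|_\cD$ and
$\|(H+x^{-1}V)u\|\leq C\|u\|_\cD$.
\end{lemma}

\begin{proof}
Let $\cD'=H+x^{-1}V$. By ellipticity, a vertical operator of order one is
bounded on each fibre by the graph norm of $V$. The difference
$H^2-\nabla^*\nabla$ is such an operator. The anticommutator of $H$ and
$x^{-1}V$ is $\sum c(f_\alpha)[\nabla_{f_\alpha},x^{-1}V]$, which is $x^{-1}$
times such an operator. Expanding $\|\cD'u\|^2$ and using Cauchy-Schwarz gives
\[
\|\nabla u\|+\|x^{-1}Vu\|\leq C\bigl(\|\cD'u\|+\|x^{-1/2}u\|\bigr).
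\]
We may replace $\cD'$ by $\cD$ here, because
\begin{equation}\label{eq:diff}
\|(\cD-\cD')u\|\leq C\bigl(\|x\nabla u\|+\|Vu\|+\|u\|\bigr).
\end{equation}
Applying the result to $x^{1/2}u$ gives
$\|x^{1/2}\nabla u\|+\|x^{-1/2}Vu\|\leq C\|u\|_\cD$. Together with
\eqref{eq:diff}, this proves both claims.
\end{proof}

\begin{lemma}\label{lem:conc}
$\|(1-JJ^*)u\|\leq o(1)\|u\|_\cD$.
\end{lemma}

\begin{proof}
Take $\|u\|_\cD=1$ and fix a small $b>0$. Let $P_i$ be the orthogonal
projection onto $K_i$. Let $\chi_i$ be a cutoff which is $1$ near $\Sigma_i$
and is supported within distance $b$ of it. Put $v_i=\chi_iP_iu$.

Near any $y\in W$, the family $V$ is uniformly invertible on the orthogonal
complement of those $K_i$ for which $y\in\Sigma_i$. The operator
$1-\sum\chi_iP_i$ annihilates these $K_i$ near $y$. By compactness and
translation invariance,
\[
\Bigl\|u-\sum v_i\Bigr\|\leq C_b\|Vu\|=o(1).
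\]
It therefore suffices to show that each $v_i$ lies within $C\sqrt b+o(1)$ of
the range of $J_i$, with $C$ independent of $b$. In codimension zero $v_i$ lies
in this range.

Take a block of positive codimension and drop the index. Put
$\cD^K=PHP+x^{-1}V|_K$. Since $P$ commutes with $V$ and with Clifford
multiplication, $PH(1-P)$ is bounded. Lemma \ref{lem:basic} then gives
$\|\cD^Kv\|\leq C_b$. So $w=\rho v$ satisfies $\|\cD^Kw\|=o(1)$.

The Weitzenb\"ock formula for the finite rank operator $\cD^K$ reads
\begin{equation}\label{eq:weitz}
\|\cD^Kw\|^2=\|\nabla w\|^2+\|x^{-1}Vw\|^2
+\sum\bigl\langle c(f_\alpha)\nabla_{f_\alpha}(x^{-1}V|_K)\,w,w\bigr\rangle
+O(\|w\|^2),
\end{equation}
where $\nabla$ is now the projected connection on $K$. On the tube we have
$\jmath=1+O(|\nu|)$ and
\begin{gather*}
|Vw|^2=(1+O(|\nu|))\,|\Psi w|^2,\qquad
|\nabla w|^2\geq(1-C|\nu|)\sum|\pa_jw|^2-C|w|^2,\\
\sum c(f_\alpha)\nabla_{f_\alpha}(x^{-1}V|_K)
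=x^{-1}\Bigl(\sum c_j\pa_j\Psi+O(|\nu|^m)\Bigr).
\end{gather*}
By scaling,
$x^{-1}|\nu|^{m-1}\leq\theta x^{-2}|\nu|^{2m}+C_\theta\rho^{-2}$ for every
$\theta>0$. Thus \eqref{eq:weitz} first shows that
\[
Q:=\|\nabla w\|^2+\|x^{-1}|\nu|^mw\|^2+\|\rho^{-1}w\|^2
\leq C\bigl(\|\cD^Kw\|^2+\|v\|^2\bigr)\leq C+o(1),
\]
with $C$ independent of $b$. Comparing \eqref{eq:weitz} with \eqref{eq:osc}
then gives
\[
\int_\Sigma\|\cN w\|^2_{L^2(N_\sigma)}\,d\sigma
\leq\|\cD^Kw\|^2+(Cb+o(1))\,Q\leq Cb+o(1).
\]
By \eqref{eq:gap}, $v$ is within $C\sqrt b+o(1)$ of a section $G\psi$, where
$\psi\in L^2(\Sigma,F)$ and $\|\psi\|\leq C$. Finally,
$G\psi-J\psi=o(1)$ because $\jmath=1+O(|\nu|)$.
\end{proof}

\begin{lemma}\label{lem:test}
We have $\|\cD J\psi\|\leq C\|\psi\|_{H^1}$. There is an operator $\cB$ of the
form described in Proposition \ref{prop:loc} such that
\[
J^*\cD J=\cB+T+T',\qquad \|T\|_{L^2\to L^2}\leq C,\quad
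\|T\|_{H^1\to H^{-1}}+\|T'\|_{H^1\to L^2}=o(1).
\]
\end{lemma}

\begin{proof}
Since $x/\rho\to0$, we have $\|xRJ\psi\|\leq o(1)\|\psi\|_{H^1}$. The operators
$V'P_i$ and $(1-P_i)HP_i$ are bounded. For the first assertion it remains to
examine $\cD^K+PV'P$ on each block. In codimension zero this already has the
required form, and it is the diagonal entry of $\cB$.

In positive codimension, Taylor expansion at $\nu=0$ gives
\begin{multline*}
\jmath^{1/2}(\cD^K+PV'P)\jmath^{-1/2}
=\cN+\sum c(f_\alpha)f_\alpha+Q_0+Q_1(\nu,\pa_\nu)+x^{-1}Q_2(\nu)\\
+O(|\nu|)\pa_\sigma+O(|\nu|^2)\pa_\nu+O\bigl(|\nu|+x^{-1}|\nu|^{m+2}\bigr).
\end{multline*}
Here $f_\alpha$ is a local orthonormal frame of $\Sigma$. The $Q$'s are
endomorphism valued and independent of $x$, with $Q_1$ bilinear and $Q_2$
homogeneous of degree $m+1$.

Apply this operator to $G\psi$. The first term gives zero. In $L^2$ estimates,
each factor of $\nu$ contributes $\rho$ and each $\pa_\nu$ contributes
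$\rho^{-1}$. The derivatives $f_\alpha G$ and their rescaled moments are bounded
because $|d\log x|\leq1$. So the rest of the first line is bounded by
$C\|\psi\|_{H^1}$, and the second line by $o(1)\|\psi\|_{H^1}$.

Now multiply by $G$, integrate over $N_\sigma$ and apply the projection $p$
onto $F$. Since $G$ is real and normalized,
\begin{equation}\label{eq:real}
\int_{N_\sigma}G\,(f_\alpha G)\,d\nu=0 .
\end{equation}
The diagonal entry of $\cB$ is therefore
\begin{equation}\label{eq:B}
p\Bigl(\sum c(f_\alpha)f_\alpha+Q_0
+\int_{N_\sigma}G\,\bigl(Q_1+x^{-1}Q_2\bigr)G\,d\nu\Bigr)p .
\end{equation}
By scaling, this does not depend on $x$.

For $i\neq j$ we have $J_i^*\cD J_j=J_i^*Q_{ij}J_j$ up to an error of type
$T'$, where $Q_{ij}=P_i(H+V')P_j$ is a bounded bundle map. Suppose that
$\Sigma_i=\Sigma_j$. Then $J_i^*Q_{ij}J_j$ is within $o(1)$ of
$p_iQ_{ij}p_j\int G_iG_j\,d\nu$, the integral being read as $1$ in codimension
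zero. The integral is independent of $x$ if $m_i=m_j$, and is $o(1)$ otherwise.
We take the limit as the $(i,j)$ entry of $\cB$.

The remaining entries make up $T$. Say $\Sigma_i\cap\Sigma_j$ has measure zero
in $\Sigma_j$. Let $\Omega_\theta$ be the part of $\Sigma_j$ within distance
$\theta$ of $\Sigma_i$. As $J_i\psi'$ and $J_j\psi$ concentrate on $\Sigma_i$
and $\Sigma_j$, for fixed $\theta$ we have
\[
|\langle Q_{ij}J_j\psi,J_i\psi'\rangle|
\leq C\|\psi\|_{L^2(\Omega_\theta)}\|\psi'\|+o(1)\|\psi\|\,\|\psi'\| .
\]
The measure of $\Omega_\theta$, per unit length on the ends, tends to zero with
$\theta$. By the Sobolev inequality, so does the norm of the restriction map
$H^1(\Sigma_j)\to L^2(\Omega_\theta)$. The $(j,i)$ entry is the adjoint. This
proves the bound on $T$.

Finally, $\cB$ is the limit of the symmetric forms $J^*\cD J$, so it is
globally defined and symmetric. It is elliptic and translation invariant on the
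ends, hence self-adjoint with domain $H^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Let $\|g\|=1$, $u=(\cD-i)^{-1}g$ and $f=J^*u$. For $\psi\in H^1$, Lemmas
\ref{lem:conc} and \ref{lem:test} give
\[
\langle J^*g,\psi\rangle=\langle u,(\cD+i)J\psi\rangle
=\langle f,(\cB+i+T)\psi\rangle+o(1)\|\psi\|_{H^1}.
\]
The resolvent $\mathcal G=(\cB-i)^{-1}$ maps $H^{-1}$ to $L^2$ and $L^2$ to
$H^1$. Hence $f=\mathcal G(J^*g-T^*f)+o(1)$ in $L^2$. Substitute this
expression for $f$ in its own right side. Since
$\|\mathcal GT^*\mathcal G\|=o(1)$, we get $f=\mathcal GJ^*g+o(1)$. By Lemma
\ref{lem:conc}, $u=J\mathcal GJ^*g+o(1)$.

This is the assertion for $\varphi(\lambda)=(\lambda-i)^{-1}$. Both
$\varphi\mapsto\varphi(\cD)$ and $\varphi\mapsto J\varphi(\cB)J^*$ are
$*$-homomorphisms, so the Stone-Weierstrass theorem gives the general case.
\end{proof}

\section{Reduction of $\Ind_\delta$ to a $b$-index}\label{sec:red}

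Fix $\delta$ with $-\delta\notin\spec B$. By conformal covariance,
multiplication by $x^{-(\dim X-1)/2}$ identifies $\cH_\delta^\pm$ with the null
space of the Dirac operator $D_d^\pm$ of $g_d$ in $x^\delta L^2(X,g_d)$.

Choose a smooth nondecreasing function $\beta$ with $\beta'\leq\beta$, equal to
$1$ for $s\leq-1$ and to $e^s$ for $s\geq1$. Put
\[
x_0(s)=e^s,\qquad x_\ep(s)=\ep\,\beta(s-\log\ep)\quad(\ep>0).
\]
Let $g(\ep)$ be the metric obtained from $g_d$ by using $ds^2+g_{x_\ep(s)}$ on
the end. Likewise, use on each level set of $s$ the connection which $E$ has at
$x=x_\ep(s)$. Then $g(0)=g_d$. For $\ep>0$, $g(\ep)$ is a $b$-metric, and the
data are a product near infinity, with boundary operator $A(\ep)$.

Let $D_\ep$ be the resulting Dirac operator, and let $\cP_\ep$ be the odd
self-adjoint operator with $\cP_\ep^+=e^{-\delta s}D_\ep^+e^{\delta s}$. The
null spaces of $\cP_0^+$ and $\cP_0^-$ are identified with $\cH^+_\delta$ and
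$\cH^-_{-\delta}$. In our trivialization the formula for the Dirac operator of
a generalized cylinder \cite{BGM} gives, on the end,
\begin{equation}\label{eq:P}
\cP_\ep=\begin{pmatrix}0&-\pa_s+A(x_\ep(s))+\delta\\
\pa_s+A(x_\ep(s))+\delta&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:end}
There are $s_0$ and $c>0$ such that $\|\cP_\ep u\|\geq c\|u\|$ whenever
$0\leq\ep\leq e^{s_0-1}$ and $u$ is supported in $\{s\leq s_0\}$.
\end{lemma}

\begin{proof}
Extend $x_\ep|_{s\leq s_0}$ to a function $x$ on $\RR$ with $|d\log x|\leq1$ and
$x\leq2e^{s_0}$. By \eqref{eq:A}, the operator \eqref{eq:P} then has the form
\eqref{eq:D} over $W=\RR\times Y$, with blocks
$(\RR\times\Sigma_i,K_i\oplus K_i)$. On each slice, $J$ is two copies of the
isometry for $A(x(s))$, and $J^*\pa_sJ=\pa_s$ by \eqref{eq:real}. So $\cB$ is
given by \eqref{eq:P} with $B$ in place of $A(x_\ep(s))$. Its square
$-\pa_s^2+(B+\delta)^2$ is strictly positive. Proposition \ref{prop:loc} now
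applies, provided $s_0$ is sufficiently negative.
\end{proof}

\begin{proposition}\label{prop:red}
The operator $\cP_0^+$ is Fredholm, and $\Ind_\delta=\Ind(\cP_\ep^+)$ for all
small $\ep>0$.
\end{proposition}

\begin{proof}
Choose functions $\zeta,\xi$ of $s$ with $\zeta^2+\xi^2=1$, such that $\zeta=1$
for $s\geq s_0$ and $\zeta=0$ for $s\leq\log\ep+1$. We can arrange that
$|d\zeta|^2+|d\xi|^2\leq\theta$, where $\theta\to0$ as $\ep\to0$. The operators
$\cP_0$ and $\cP_\ep$ agree on the compact support of $\zeta$.

Let $\cP$ be either of them, and suppose that $\|\cP u\|^2\leq\mu\|u\|^2$ with
$\mu+\theta<c^2$. We have
\[
\|\cP\zeta u\|^2+\|\cP\xi u\|^2\leq\|\cP u\|^2+\theta\|u\|^2,
\]
so Lemma \ref{lem:end} gives
\[
\|\cP\zeta u\|^2\leq(\mu+\theta)\|\zeta u\|^2-(c^2-\mu-\theta)\|\xi u\|^2 .
\]
Thus multiplication by $\zeta$ is injective on the spectral subspace of $\cP^2$
for $[0,\mu]$, and on its image the Rayleigh quotient is at most $\mu+\theta$.
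By Rellich's lemma the subspace is finite dimensional. Hence both operators are
Fredholm.

Let $n_\ep^\pm(\mu)$ be the dimensions of the two graded parts of this subspace
for $\cP_\ep$. The min-max principle gives
\[
n_0^\pm(\mu-\theta)\leq n_\ep^\pm(\mu)\leq n_0^\pm(\mu+\theta).
\]
Choose $\mu\in(0,c^2)$ outside the spectrum of $\cP_0^2$. Then
$n_\ep^\pm(\mu)=n_0^\pm(\mu)$ for small $\ep$. In each case the index equals
$n^+(\mu)-n^-(\mu)$.
\end{proof}

Every $\cH^\pm_{\delta'}$ is contained in $\cH^\pm_{\delta''}$ for
$\delta''<\delta'$, and $\spec B$ is discrete. So all these spaces are finite
dimensional.

\section{The adiabatic limit}\label{sec:adiabatic}

We use the APS theorem in its weighted form \cite{APS,Melrose}. Suppose that
the data are a product on an end $s\leq s_1$, where
$D^+=c(ds)(\pa_s+A)$, and that $-\delta\notin\spec A$. Then
\begin{equation}\label{eq:APS}
\Ind(e^{-\delta s}D^+e^{\delta s})=\int\Ah\wedge\Ch E-\ha\,\eta_\delta(A).
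\end{equation}
This also fixes our sign convention for Dirac operators in odd dimensions. By
Proposition \ref{prop:loc}, $-\delta\notin\spec A(\ep)$ for small $\ep$, so
Proposition \ref{prop:red} yields
\begin{equation}\label{eq:beforelimit}
\Ind_\delta=\int_X{\rm AS}(\ep)-\ha\,\eta_\delta(A(\ep)),
\end{equation}
where ${\rm AS}(\ep)$ is the Atiyah-Singer form of $D_\ep$.

\subsection{Limiting behaviour of the integrand}

\begin{lemma}\label{lem:AS}
$\int_X{\rm AS}(\ep)=\int_X\Ah(X,g_\Phi)\wedge\Ch E+O(\ep)$, and the last
integral converges absolutely.
\end{lemma}

\begin{proof}
Take coframes $\omega^\alpha$ for $h_x$ and $\omega^\mu$ for $\kappa_x$ such
that the orthonormal coframe $ds,\omega^\alpha,x\omega^\mu$ is parallel along
the $s$-lines. They are smooth up to $x=0$.

By the structure equations, the connection matrix $\omega(x)$ of $g_x$ is
smooth up to $x=0$, as a matrix of one-forms on $M$. Its mixed entries are
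$O(x)$, and $\omega(0)$ is the direct sum of $\phi^*\nabla^{TY}$ and the
vertical connection. The second fundamental form of a level set is
\[
\tfrac12x_\ep'\,\bigl(\phi^*\pa_xh_x+2x\kappa_x+x^2\pa_x\kappa_x\bigr).
\]
Its connection forms are therefore $x_\ep'$ times forms which are smooth up to
$x=0$. So the connection matrix of $g(\ep)$ is
$\omega(x_\ep)+x_\ep'\,\vartheta(x_\ep)$, with $\vartheta$ smooth and with no
$ds$ component. The connection on $E$ is also a smooth function of $x_\ep$.

Each term of top degree in ${\rm AS}(\ep)$ contains exactly one factor $ds$.
It is thus bounded by $C(|x_\ep'|+|x_\ep''|)\,ds$ times a fixed volume form on
$M$. For $\ep=0$ this proves convergence. The forms ${\rm AS}(\ep)$ and
${\rm AS}(0)$ differ only on $\{s\leq\log\ep+1\}$, where both have integral
$O(\ep)$. Finally, $\Ah(X,g_d)=\Ah(X,g_\Phi)$ since Pontrjagin forms are
conformally invariant.
\end{proof}

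\begin{proof}[Proof of Theorem \ref{thm:main}]
Finite dimensionality was shown in \S\ref{sec:red}. The left side of
\eqref{eq:beforelimit} does not depend on $\ep$. So Lemma \ref{lem:AS} shows
that $\etaa_\delta$ exists and proves \eqref{eq:main}. For $|\delta|\leq\ha$,
the definitions give $\Ind_\delta=\Ind(D_\Phi^+)+e^+_\delta-e^-_{-\delta}$,
which is \eqref{eq:L2}.

Take $a$ slightly larger than $\ha$. By \eqref{eq:main},
\[
\dim(\cH^+_{-a}/\cH^+_a)+\dim(\cH^-_{-a}/\cH^-_a)
=\Ind_{-a}-\Ind_a=\tfrac12(\etaa_a-\etaa_{-a}).
\]
The left side is at least $e^+_\delta+e^-_{-\delta}$. The right side is the
number of eigenvalues of $A(x)$ in $(-a,a)$ for small $x$. By Proposition
\ref{prop:loc}, this is the number of eigenvalues of $B$ in $[-\ha,\ha]$.
\end{proof}

\subsection{Adiabatic limit of the eta invariant}

Let $A^t(x)$, $0\leq t\leq1$, be the Dirac operator of
$\phi^*h_{tx}+x^2\kappa_{tx}$, twisted by the connection which $E$ has at level
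$tx$. Thus $A^1=A$, while $A^0$ involves only the data at the boundary.

\begin{lemma}\label{lem:freeze}
If $V'$ does not contribute to $B$, then
$\eta_\delta(A(x))-\eta_\delta(A^0(x))\to0$.
\end{lemma}

\begin{proof}
The operator $A^t(x)$ has the form \eqref{eq:A} with $tV'$ in place of $V'$. By
Proposition \ref{prop:loc}, $A^t(x)+\delta$ is invertible for all $t$ once $x$
is small. The variation formula which follows from \eqref{eq:APS} then
expresses the difference as a Chern-Simons integral over $M$. In the frames of
Lemma \ref{lem:AS}, the connection forms are smooth up to $x=0$ and their
$t$-derivatives are $O(x)$. So the integral is $O(x)$.
\end{proof}

For an invertible family, the theorem of Bismut and Cheeger \cite{BC} states
that
\begin{equation}\label{eq:BC}
\lim_{x\to0}\eta(A^0(x))=\int_Y\Ah(Y,h)\wedge\teta .
\end{equation}
With Lemma \ref{lem:freeze}, this recovers \eqref{eq:LMP} from \eqref{eq:L2}.

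We turn to circle fibres. The vertical spin bundle is a flat line bundle, which
we absorb into $E$. If $e$ is the unit vertical vector, then $V=\gamma D_Z$,
where $\gamma=ic(e)$ and $D_Z=-i\nabla^E_e$. Similarly $V'=\gamma D_Z'$. The
next lemma applies both to $Y$ and to a spin manifold $W$ of dimension $k+1$.

\begin{lemma}\label{lem:wall}
For simple crossings, $\cB$ is the Dirac operator of $\Sigma$ twisted by $L$.
A term $V'$ of the form $\gamma D_Z'$ does not contribute to it.
\end{lemma}

\begin{proof}
Extend $L$ near $\Sigma$ as the eigenline of the small eigenvalue $f$, and let
$n$ be the unit normal with $nf>0$. Then $K$ is the tensor product of $L$ with
one or two copies of the spin bundle of the base, and $V|_K=f\gamma$. The
bundle $F=\ker(c(n)\gamma+1)$ is the spin bundle of $\Sigma$ tensored with $L$.

By \cite{BGM}, $\jmath^{1/2}PHP\jmath^{-1/2}$ is $c(n)\pa_\nu$ plus the
tangential Dirac operator formed with the intrinsic spin connection of the
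level sets of $\nu$. So $Q_1=0$, and at $\nu=0$ the tangential operator
preserves $F$. The other contributions to \eqref{eq:B} come from $Q_2$ and
$PV'P$. Both are scalar multiples of $\gamma$. Since $\gamma$ anticommutes with
$c(n)\gamma$, we have $p\gamma p=0$.
\end{proof}

We orient $\Sigma$ so that $\cB$ has the sign convention of \eqref{eq:APS} when
$\dim\Sigma$ is odd, and the standard grading when $\dim\Sigma$ is even. The
next step is to remove the crossing by a bordism.

\begin{lemma}\label{lem:bordism}
Let $Y$ be connected. For some $r\geq1$ there is a compact spin manifold $W$
with $\pa W=rY\sqcup Y'$ over which $r$ copies of $(M,E)$ extend, with simple
crossings, in such a way that the family over $Y'$ is invertible.
\end{lemma}

\begin{proof}
Rotation at constant speed makes $M$ a principal circle bundle, with generator
$\pa_\theta$ of period $2\pi$. The operator $\Theta=-i\nabla^E_{\pa_\theta}$ is
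a positive multiple of $D_Z$ on each fibre, and its spectrum is invariant under
integer translations. It suffices to extend the circle bundle, $E$ and
$\Theta$. The metrics and horizontal data can then be extended arbitrarily,
since they do not affect the crossings.

Identify a neighbourhood of $\Sigma$ with $U=\Sigma\times[-b,b]$, the second
coordinate being the small eigenvalue $f$ of $\Theta$. Take $b<\frac14$ so
small that no other eigenvalue lies in $[-2b,2b]$ over $U$. The eigensections
with eigenvalues in $(-2b,1-2b)$ span a bundle $L\oplus E_1$ over $U$.
Evaluation identifies $\phi^*(L\oplus E_1)$ with $E$, and then
\begin{equation}\label{eq:Theta}
\Theta=-i\pa_\theta+(f\oplus a),
\end{equation}
where $a$ is a Hermitian endomorphism of $E_1$ with spectrum in $(0,1)$.

The data $(\Sigma,M|_\Sigma,L,E_1)$ define an element of
\[
\Omega^{\rm spin}_{k-1}\bigl(BU(1)\times BU(1)\times BU({\rm rk}\,E-1)\bigr).
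\]
This group is finite. Indeed $k-1$ is odd, while the rational homology of the
space and the rational spin bordism ring lie in even degrees. So $r$ copies of
the data bound a spin manifold $\Sigma'$, for some $r$.

Over $\Sigma'\times[-b,b]$ define $\Theta$ by \eqref{eq:Theta}. The
endomorphism $a$ extends because the condition on its spectrum is convex.
Attach $\Sigma'\times[-b,b]$ to $r$ copies of $Y\times[0,1]$ along the copies
of $U\times\{1\}$, and round the corners. The new boundary $Y'$ consists of the
copies of $Y\setminus U$ together with $\Sigma'\times\{\pm b\}$. There $\Theta$
is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
By Lemmas \ref{lem:freeze} and \ref{lem:wall}, we need only find the limit of
$\eta_\delta(A^0(x))$. We may assume that $Y$ is connected. Attach cylindrical
ends to the manifold $W$ of Lemma \ref{lem:bordism}, with product data on them.
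Let $\cM\to W$ be the circle bundle and $\Sigma_W$ the crossing locus, whose
boundary is $r\Sigma$.

Give $\cM$ the metric $\phi^*h_W+x^2\kappa$ with $x$ constant. Conjugate its
Dirac operator by $e^{\delta s}$ as in \S\ref{sec:red}, where $s$ is a function
on $W$ equal to the inward coordinate on the ends. The result $\cD$ has the
form \eqref{eq:D}. By Lemma \ref{lem:wall} and \eqref{eq:B}, $\cB$ is the
twisted Dirac operator of $\Sigma_W$, conjugated in the same way on the ends.
It is Fredholm because $-\delta\notin\spec B$.

The isometry $J$ preserves the gradings. Apply Proposition \ref{prop:loc} to a
small interval $I$ which is symmetric about $0$. The graded ranks of
$1_I(\cD)$ and $1_I(\cB)$ agree for small $x$, and hence
$\Ind\cD^+=\Ind\cB^+$.

Evaluate both indices by \eqref{eq:APS} and let $x\to0$. By the description of
$\omega(0)$ in Lemma \ref{lem:AS}, $\Ah(\cM)$ tends to $\phi^*\Ah(W)$. Over
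$Y'$ we may use \eqref{eq:BC}. The result is
\begin{equation}\label{eq:two}
\int_\cM\phi^*\Ah(W)\Ch E-\frac r2\,\etaa_\delta-\ha\int_{Y'}\Ah(Y')\teta
=\int_{\Sigma_W}\Ah(\Sigma_W)\Ch L-\frac r2\,\eta_\delta(B).
\end{equation}

Wittmann's theorem \cite{Wittmann} concerns families with odd dimensional
fibres in which locally a single simple eigenvalue crosses zero transversally.
It states that $\teta$ is locally integrable and that, as currents and up to
orientation conventions,
\[
\tfrac12\,d\teta=\int_Z\Ah(Z)\Ch E-\Ch L\wedge\delta_{\Sigma_W}.
\]
Pair this with $\Ah(W)$ times a cutoff which varies only on the ends, where
$\teta$ is pulled back from $\pa W$. We get
\begin{equation}\label{eq:stokes}
\frac r2\int_Y\Ah(Y)\teta+\ha\int_{Y'}\Ah(Y')\teta
=\int_\cM\phi^*\Ah(W)\Ch E-\int_{\Sigma_W}\Ah(W)\Ch L .
\end{equation}
The two signs on the right depend only on conventions, and ours force them as
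written. The first is forced by \eqref{eq:two} and \eqref{eq:BC} for families
without crossings. The second is forced by the case of closed $W$, where both
integrals equal $\Ind\cD^+$. This index is nonzero, for example, for a line
bundle on $T^{k+2}\to T^{k+1}$ with $c_1^{k/2+1}\neq0$ and a generic
connection.

Combining \eqref{eq:two} and \eqref{eq:stokes},
\[
\frac r2\Bigl(\etaa_\delta-\int_Y\Ah(Y)\teta-\eta_\delta(B)\Bigr)
=\int_{\Sigma_W}\bigl(\Ah(W)-\Ah(\Sigma_W)\bigr)\Ch L
=r\int_\Sigma\tau\wedge\Ch L ,
\]
by Stokes' theorem. This is \eqref{eq:circle}.
\end{proof}

\section{The scope of the hypothesis}\label{sec:ex}

\subsection{Analytic and generic families}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(i) Near $y_0\in Y$, the $V_y$ form a self-adjoint analytic family with compact
resolvent and fixed domain. By Rellich's theorem \cite[Chapter VII, \S3]{Kato},
the eigenvalues vanishing at $y_0$ and their eigenprojections have analytic
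branches. The branches which vanish identically define a smooth subbundle of
$\ker V$ over the whole circle, which is a block of codimension zero.

The other branches vanish to finite order, so only finitely many points $y_0$
occur. They come in pairs $\pm f$, since Clifford multiplication anticommutes
with $V$. On the sum of the two eigenbundles we have $V=f\gamma$, with $\gamma$
a smooth self-adjoint involution. This sum is a block with $\Sigma_i=\{y_0\}$.

(ii) The kernel on a fibre is the $1$-eigenspace of the holonomy. Every
infinitesimal variation of the holonomy of a given fibre comes from a variation
of the connection. The unitary matrices having $1$ as an eigenvalue of
multiplicity $j$ form a submanifold of codimension $j^2$. By the transversality
theorem, for a dense set of connections the holonomy is transverse to all these
submanifolds. Under either hypothesis only $j=1$ then occurs, so the crossings
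are simple. This condition is open.

(iii) If $\ell=0$ or $k=0$, the kernel has locally constant dimension. The case
$(k,\ell)=(2,1)$ is (ii). If $(k,\ell)=(1,2)$, the chiral operator on a fibre
is a Cauchy-Riemann operator. Varying the connection adds to it an arbitrary
${\rm End}\,E$-valued $(0,1)$-form $\alpha$.

Suppose that its kernel and cokernel contain nonzero elements $\psi$ and
$\psi'$. These have isolated zeros, so
$\alpha\mapsto\langle\alpha\psi,\psi'\rangle$ is a nonzero complex linear
functional. It is the differential of an entry of the finite dimensional
reduction of the operator. That entry vanishes wherever the kernel and cokernel
keep their dimensions. So the pairs (connection, $y$) for which both spaces are
nonzero lie in a countable union of submanifolds of real codimension two.

Since $\dim Y=1$, the Sard-Smale theorem shows that a dense set of $C^n$
connections avoids these pairs, for every large $n$. The condition is open, so
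the same holds for smooth connections. For such connections the kernel has
locally constant dimension.
\end{proof}

\subsection{An operator of infinite index}

The idea is to realize a Witten Laplacian \cite{Witten} as a Fourier mode of
$D_\Phi^2$. Its weight will give the plane infinitely many channels to
infinity. These produce harmonic forms in the same way as the nonparabolic ends
of Li and Tam \cite{LT}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Use coordinates $y\in\RR^2$, with polar form $(r,\theta)$, and
$w\in T^2=\RR^2/2\pi\ZZ^2$. Put $x=1/r$ for large $r$. Choose a smooth function
$f\geq0$ on $S^1$ such that
\[
f(\theta)=\ep\,e^{-1/\theta^2}\sin^2(1/\theta)\quad\text{for }|\theta|\leq1,
\qquad f>0\ \text{ elsewhere},\qquad f^2+(f')^2<1 .
\]
Its zeros are $0$ and the nondegenerate minima $\theta_j=1/(j\pi)$, $j\neq0$.
Let $\psi\in C^\infty(\RR^2)$ equal $rf(\theta)-\log r$ for $r\geq1$, and take
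the connection
\[
\nabla^E=d-i\sum_j\frac{\pa\psi}{\pa y_j}\,dw_j .
\]
It is smooth up to the boundary, since
${\rm grad}\,\psi=(f-x)e_r+f'e_\theta$. We use the spin structure which is
trivial on $T^2$.

The eigenvalues of $V_\theta$ are $\pm|n-\xi(\theta)|$, $n\in\ZZ^2$, where
$\xi=fe_r+f'e_\theta$. As $|\xi|<1$, there is a kernel exactly at the zeros of
$f$. At $\theta_j$ we have $\xi'=f''e_\theta\neq0$, so the family is clean near
$\theta_j$.

With complex coordinates $y_j+iw_j$, spinors are $(0,*)$-forms and
$D_\Phi=\sqrt2(\bar\pa_E+\bar\pa_E^*)$. On the Fourier mode $e^{in\cdot w}$,
identify these with forms on $\RR^2$. Then $D_\Phi$ becomes $d_n+d_n^*$, where
\[
d_n=e^{-\psi_n}\,d\,e^{\psi_n},\qquad\psi_n=\psi-n\cdot y,
\]
and $D_\Phi^+$ acts on the forms of even degree.

By completeness, an $L^2$ solution is annihilated by $d_n$ and $d_n^*$
separately. An even solution is thus a combination of $e^{-\psi_n}$ and
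$e^{\psi_n}dy_1\wedge dy_2$. For $n\neq0$, each of these grows exponentially in
some sector, because $f<1$. For $n=0$, $e^\psi$ grows exponentially where
$f>0$. Moreover, on a strip of bounded width around a ray $\theta=\theta_j$ the
function $rf$ is bounded, so for large $r$
\begin{equation}\label{eq:strip}
e^{-\psi}\geq c_j\,r\quad\text{on this strip.}
\end{equation}
Hence $D_\Phi^+$ has no $L^2$ null space.

Now let $\mathcal L$ be the Hilbert space of one-forms on $\RR^2$ which are
square integrable for the weight $e^{-2\psi}$. For $j\geq2$, choose a cutoff
$\chi_j(\theta)$ which equals $1$ near $\theta_j$ and whose support contains no
other zero of $f$. Let $v_j\in C^\infty(\RR^2)$ equal $\chi_j(\theta)$ for
$r\geq1$. Then $dv_j\in\mathcal L$, since $f$ has a positive lower bound on the
support of $\chi_j'$.

Let $\alpha_j$ be the projection of $dv_j$ onto the orthogonal complement of
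$dC_c^\infty$ in $\mathcal L$. Then $d\alpha_j=0$ and
$d^*(e^{-2\psi}\alpha_j)=0$. So $e^{-\psi}\alpha_j$ is an $L^2$ solution of
$D_\Phi^-u=0$ in the mode $n=0$.

It remains to show that the $\alpha_j$ are independent. For $i\geq2$, take an
embedded curve which comes in from infinity along the ray $\theta_1$ and leaves
along the ray $\theta_i$. Let $\beta_i$ be the differential of a function which
passes from $0$ to $1$ across a tube of constant width around this curve. We
may take $\beta_i$ bounded. By \eqref{eq:strip},
$\int|\beta_i|^2e^{2\psi}<\infty$. Hence
$\alpha\mapsto\int\alpha\wedge\beta_i$ is continuous on $\mathcal L$, and it
vanishes on $dC_c^\infty$. By Stokes' theorem,
\[
\int\alpha_j\wedge\beta_i=\int dv_j\wedge\beta_i=\pm\delta_{ij},
\]
which completes the proof.
\end{proof}

\end{document}
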